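\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{sit}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Cylinders in Fano fourfolds via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the smooth del Pezzo fourfolds of degrees $4$
and $5$ and the smooth Mukai fourfolds of genera $7$ and $8$ are all
rational and cylindrical. This contains the theorem of Prokhorov and
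Zaidenberg on four families of cylindrical Fano fourfolds. In a suitable
affine chart, each of these varieties is given by a square system of linear
equations with four parameters, and the cylinder can be read off from the
determinant of the system.
\end{abstract}
\maketitle

\section*{Introduction}

Let $V$ be a smooth complex projective variety with $\Pic(V)=\ZZ\cdot[H]$,
where $H$ is ample. One says that $V$ is \emph{cylindrical} if, for some
$n>0$, the complement of a divisor in $|nH|$ is isomorphic to $Z\times\A^1$
for a variety $Z$. This property is equivalent to the existence of a
nontrivial $\GG_{\mathrm a}$-action on the affine cone over $V$
\cite[Corollary 3.2]{KPZ13}. For cylinders in surfaces and threefolds, see
the survey \cite{CPPZ} and the recent paper \cite{Virin}.

We are concerned with dimension $4$. A fourfold $V$ as above is a
\emph{del Pezzo fourfold} of degree $H^4$ if $-K_V\sim 3H$, and a
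\emph{Mukai fourfold} of genus $g$ if $-K_V\sim 2H$ and $H^4=2g-2$.
Prokhorov and Zaidenberg \cite{PZ} proved that the following fourfolds are
rational and cylindrical: the del Pezzo fourfolds of degrees $4$ and $5$,
the members of a family of Mukai fourfolds of genus $8$ of codimension $1$
in moduli, and the members of a family of Mukai fourfolds of genus $7$ of
codimension $2$ (dimension $13$). Hang, Hoff and Truong
\cite[Theorem 1.1]{HHT} extended this to all fourfolds of genus $8$ and to
a family of codimension $1$ in genus $7$. According to the preprint of Hoff
and Truong \cite[Theorem 1.2]{HoT}, every Mukai fourfold of genus $7$, $8$
or $9$ even contains an open set $Z\times\A^2$; see also \cite{HaT} for
genus $7$. The arguments in \cite{PZ,HHT,HoT} go through Sarkisov links or
similar birational maps. They require intersection theory on blowups and the
classification of extremal contractions of fourfolds.

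The purpose of this note is to prove the next theorem without these tools.

\begin{theorem}\label{thm:main}
The following smooth Fano fourfolds are rational and cylindrical:
\begin{enumerate}
\item every smooth intersection of two quadrics in $\PP^6$;
\item the del Pezzo fourfold of degree $5$;
\item every Mukai fourfold of genus $8$;
\item every Mukai fourfold of genus $7$.
\end{enumerate}
\end{theorem}

One argument serves in all four cases. We choose an affine chart in which
the equations of $V$ become a square linear system $M(x)y=b(x)$ with
parameter $x\in\A^4$. By Cramer's rule, the set $\{\det M\ne0\}\subset\A^4$
is isomorphic to an open subset of $V$. The columns of $M$ show that, for
some $m\le 3$, the determinant has degree at most $1$ in each of
$x_1,\dots,x_m$ and has no term divisible by $x_1\cdots x_m$. The
nonvanishing locus of such a polynomial always contains a cylinder.

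\begin{remark}
(a) Theorem \ref{thm:main} contains the main theorem of \cite{PZ}, and no
count of parameters is needed to see this. Indeed, (iii) and (iv) hold at
every point of the moduli spaces, which have dimensions $9$ and $15$,
respectively. So they hold along all subvarieties of codimension $1$ in the
first space and of codimension $2$ (dimension $13$) in the second,
including those considered in \cite{PZ}.

(b) In view of \cite{HHT,HoT}, we claim novelty for the proof only, and
some of its ingredients have precedents. Rationality of these fourfolds is
well known; see e.g.\ \cite[Theorem 1.2]{KP} for (iii) and (iv). Our proof
of (i) is the projection from a line used in \cite{PZ}, written in
coordinates. The map $x$ in (iii) is a degenerate case of the projection
from a quintic del Pezzo surface used in \cite{HHT}. The case $m=2$ of
Lemma \ref{lem:poly} is close to \cite[Proposition 5.1]{HHT}, which deals
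with cubics singular along a line. Taking the equation of a hypersurface as
a new coordinate is a familiar device, cf.\ \cite[Lemma 5.1]{ST}.

(c) Apart from general algebraic geometry, we use only the standard
projective models of the fourfolds, due to Fujita and Mukai, and the
classical properties of the spinor variety listed in \ref{sit:spinor}.
\end{remark}

Section \ref{sec:prelim} contains the criterion of cylindricity. It is
applied to cases (i)--(iv) in Sections \ref{sec:22}--\ref{sec:7}; together,
Theorems \ref{thm:22}, \ref{thm:5}, \ref{thm:8} and \ref{thm:7} give
Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{sit}{\bf Notation.}
Let $V\subset\PP^N$ be a smooth fourfold whose Picard group is generated by
the hyperplane class. A \emph{linear chart} for $V$ is the complement
$\A^N$ of a hyperplane not containing $V$, with affine coordinates split
into groups $x=(x_1,\dots,x_4)$, $y=(y_1,\dots,y_k)$ and $w$ (possibly
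empty), such that the set $V\cap\A^N$ is given by
\begin{equation}\label{eq:chart}
M(x)\,y=b(x),\qquad w=c(x,y).
\end{equation}
Here $M$ is a $k\times k$ matrix, the entries of $M$, $b$, $c$ are
polynomials, and $c$ has degree at most $1$ in $y$. We call
$\Delta(x)=\det M(x)$ the \emph{determinant} of the chart.

For $m\ge1$, we say that a polynomial $f$ \emph{satisfies $(*_m)$} if it
has degree at most $1$ in each of $x_1,\dots,x_m$ and none of its monomials
is divisible by $x_1\cdots x_m$. Thus $(*_1)$ means that $f$ does not
involve $x_1$, and $(*_2)$ means that $f$ has total degree at most $1$ in
$x_1,x_2$.
\end{sit}

\begin{lemma}\label{lem:poly}
If a nonzero polynomial $f\in\CC[x_1,\dots,x_n]$ satisfies $(*_m)$ for some
$m\le n$, then $\{f\ne0\}\subset\A^n$ contains a nonempty open subset
isomorphic to $Z\times\A^1$ with $Z$ affine.
\end{lemma}

\begin{proof}
Write $f=gx_m+h$, where $g$ and $h$ are polynomials in the other $n-1$
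variables. If $g=0$, which is always so for $m=1$, then
$\{f\ne0\}=\{h\ne0\}\times\A^1$. If $g\ne0$, then replacing the coordinate
$x_m$ by $f$ gives an isomorphism
\[
\{fg\ne0\}\simeq\{g\ne0\}\times(\A^1\setminus\{0\}),
\qquad\text{where }\{g\neq0\}\subset\A^{n-1}.
\]
Since $g$ satisfies $(*_{m-1})$, we conclude by induction on $m$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that $V$ has a linear chart whose determinant $\Delta$ is nonzero
and satisfies $(*_m)$ for some $m\le4$. Then $V$ is rational and
cylindrical.
\end{proposition}

\begin{proof}
On $\{\Delta\ne0\}\subset\A^4$, equations \eqref{eq:chart} express $y$ and
$w$ as regular functions of $x$. So this set is isomorphic to an open
subset of $V$. Hence $V$ is rational, and by Lemma \ref{lem:poly} it
contains an affine open set $Z\times\A^1$. The complement of an affine open
set has pure codimension $1$. As $\Pic(V)=\ZZ\cdot[H]$, it is a divisor in
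some $|nH|$.
\end{proof}

For Mukai fourfolds the condition $\Delta\ne0$ is automatic. The reason is
the standard fact that a general free line avoids a given subset of
codimension $2$, cf.\ \cite[II.3]{Kollar}; we include the argument.

\begin{lemma}\label{lem:nonzero}
The determinant of any linear chart for a Mukai fourfold $V$ is nonzero.
\end{lemma}

\begin{proof}
Suppose that $\Delta=0$. By \eqref{eq:chart}, every nonempty fiber of
$x\colon V\cap\A^N\to\A^4$ is then an affine subspace of $\A^N$ of positive
dimension. Since $V$ is not a linear space, some $x_i$ is nonconstant on
$V$. Write $x_i=\lambda/\mu$ with linear forms $\lambda,\mu$, where $\mu=0$
is the hyperplane at infinity. The divisors of $\lambda$ and $\mu$ on $V$
are distinct, and they are prime because their class generates $\Pic(V)$.
So their intersection $B$ has dimension at most $2$. The point at infinity
of any line in a fiber of $x$ lies in $B$. Thus $V$ is covered by lines
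meeting $B$.

Take an irreducible covering family of such lines and cut its base down to
dimension $3$ by general hyperplanes. Removing the singular points of the
base, we get a smooth threefold $T$, a $\PP^1$-bundle $P\to T$, and a
dominant morphism $e\colon P\to V$ which embeds each fiber as a line
meeting $B$. The ramification divisor $R\sim K_P-e^*K_V$ is effective and
has degree $-2+2=0$ on the fibers, so it does not dominate $T$. After
shrinking $T$, the morphism $e$ is \'etale. Then $\dim e^{-1}(B)\le2$,
although $e^{-1}(B)$ maps onto $T$. This is a contradiction.
\end{proof}

\begin{sit}\label{sit:grass}{\bf Charts of Grassmannians.}
A hyperplane section of $\Gr(2,n)$ in the Pl\"ucker embedding consists of
the planes in $\CC^n$ isotropic for a nonzero skew form $\omega$. Fix a
basis $e_1,\dots,e_n$. The complement of the section given by
$e_{n-1}^*\wedge e_n^*$ consists of the planes $\langle u,v\rangle$ with
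\[
u=(u_1,\dots,u_{n-2},1,0),\qquad v=(v_1,\dots,v_{n-2},0,1).
\]
Up to signs, the affine Pl\"ucker coordinates of $\langle u,v\rangle$ are
$u_i$, $v_i$ and $u_iv_j-u_jv_i$. All of them have degree at most $1$ in
$v$.
\end{sit}

\section{The quartic del Pezzo fourfolds}\label{sec:22}

\begin{theorem}\label{thm:22}
A smooth intersection $W$ of two quadrics in $\PP^6$ is rational and
cylindrical.
\end{theorem}

\begin{proof}
The lines on $W$ through a given point are defined in $\PP^5$ by two linear
and two quadratic equations, so $W$ contains a line. Choose coordinates
$(x_0:\dots:x_4:y_1:y_2)$ in which this line is $x_0=\dots=x_4=0$. The
equations of $W$ take the form $M(x)y=b(x)$, where $M$ is a $2\times2$
matrix of linear forms and $b$ is a pair of quadratic forms. The four
entries of $M$ have a common nontrivial zero in $\CC^5$. After a linear
change of $x_0,\dots,x_4$, we may therefore assume that $M$ does not
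involve $x_1$.

Suppose that $\det M=0$ identically. A linear space of singular $2\times2$
matrices has a common right or a common left null vector, as one sees from
the two rulings of the quadric surface $\det=0$. In either case there are a
nonzero row $\lambda$ and a nonzero column $\eta$ with $\lambda M(x)\eta=0$
for all $x$. Then the differential of $\lambda(M(x)y-b(x))$ vanishes at
$(0:\eta)\in W$, contrary to the smoothness of $W$.

Setting $x_0=1$, we obtain a linear chart whose determinant is nonzero and
satisfies $(*_1)$. Proposition \ref{prop:criterion} applies.
\end{proof}

\section{The del Pezzo fourfold of degree 5}\label{sec:5}

By \cite{Fujita} there is only one del Pezzo fourfold $W_5$ of degree $5$
up to isomorphism, namely the section of $\Gr(2,5)$ defined by two general
skew forms $\omega_1,\omega_2$.

\begin{theorem}\label{thm:5}
The fourfold $W_5$ is rational and cylindrical.
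\end{theorem}

\begin{proof}
In the chart \ref{sit:grass} write $u=(x_2,x_3,x_4,1,0)$ and
$v=(y_1,y_2,x_1,0,1)$. The equations $\omega_i(u,v)=0$ make it a linear
chart with matrix $M=(\omega_i(u,e_j))_{i,j=1,2}$, which does not involve
$x_1$. As the forms are general,
$\Delta(0)=\det(\omega_i(e_4,e_j))\ne0$. Now apply Proposition
\ref{prop:criterion} with $m=1$.
\end{proof}

\section{Mukai fourfolds of genus 8}\label{sec:8}

A Mukai fourfold $V$ of genus $8$ is a transversal section of
$\Gr(2,6)\subset\PP^{14}$ by a linear subspace of codimension $4$
\cite{Mukai89,BKM}. Let $\Omega$ be the four-dimensional space of skew
forms on $\CC^6$ vanishing on $V$.

\begin{lemma}\label{lem:basis8}
There are a basis $e_1,\dots,e_6$ of $\CC^6$ and a nonzero
$\omega_1\in\Omega$ such that $\langle e_1,e_2\rangle\in V$ and
\begin{equation}\label{eq:omega1}
\omega_1(e_1,e_j)=\omega_1(e_2,e_j)=0\qquad\text{for } j\le5.
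\end{equation}
Moreover, $e_5^*\wedge e_6^*\notin\Omega$.
\end{lemma}

\begin{proof}
Take any plane $L\in V$. For $p\in L$, the map
$\omega\mapsto\omega(p,\cdot)$ sends $\Omega$ to $(\CC^6/L)^*$. Both spaces
have dimension $4$, and the determinant of this map is a binary quartic
form in $p$. So it vanishes at some $e_1\ne0$, and
$\omega_1(e_1,\cdot)=0$ for a nonzero $\omega_1\in\Omega$. Let
$L=\langle e_1,e_2\rangle$. The linear form $\omega_1(e_2,\cdot)$ vanishes
on $L$, hence on some hyperplane $\langle e_1,\dots,e_5\rangle$ containing
$L$. Any $e_6$ outside this hyperplane completes the basis.

For the last assertion, note that $\Omega$ contains no form of rank $2$.
Indeed, such a form has a four-dimensional kernel $K$, and its hyperplane
is tangent to $\Gr(2,6)$ along the fourfold $\Gr(2,K)$. The remaining three
equations of $V$ would have a common zero on $\Gr(2,K)$, contrary to
transversality.
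\end{proof}

\begin{theorem}\label{thm:8}
Every Mukai fourfold of genus $8$ is rational and cylindrical.
\end{theorem}

\begin{proof}
Use the chart \ref{sit:grass} for the basis of Lemma \ref{lem:basis8}; by
that lemma, it meets $V$. Write $u=(x_1,\dots,x_4,1,0)$ and
$v=(y_1,\dots,y_4,0,1)$, and extend $\omega_1$ to a basis
$\omega_1,\dots,\omega_4$ of $\Omega$. The equations $\omega_i(u,v)=0$ give
a linear chart with matrix
\[
M=\bigl(\omega_i(u,e_j)\bigr)_{i,j=1,\dots,4}=
\begin{pmatrix}
0&0&\circ&\circ\\
\circ&\circ&\bullet&\bullet\\
\circ&\circ&\bullet&\bullet\\
\circ&\circ&\bullet&\bullet
\end{pmatrix}.
\]
All entries have degree at most $1$ in $x$, and those marked $\circ$ do not
involve $x_1,x_2$. The shape of the first row follows from
\eqref{eq:omega1}, and that of the first two columns from
$\omega_i(e_1,e_2)=0$.

Each nonzero term in the expansion of $\det M$ uses one of the last two
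columns for the first row, so it has only one factor marked $\bullet$. Thus
$\Delta$ satisfies $(*_2)$. It remains to apply Lemma \ref{lem:nonzero} and
Proposition \ref{prop:criterion}.
\end{proof}

\section{Mukai fourfolds of genus 7}\label{sec:7}

\begin{theorem}\label{thm:7}
Every Mukai fourfold of genus $7$ is rational and cylindrical.
\end{theorem}

Such a fourfold $V$ is a transversal section of the spinor tenfold
$S\subset\PP^{15}$ by a linear subspace of codimension $6$
\cite{Mukai89,BKM}. We shall adapt the chart to three tangent hyperplanes
of $S$ containing $V$.

\begin{sit}\label{sit:spinor}{\bf The spinor tenfold.}
Equip $\CC^{10}$ with a nondegenerate symmetric form $(\cdot,\cdot)$. The
facts below are classical; see e.g.\ \cite[\S\S1--2]{Mukai95} and
\cite{Kuznetsov}.
\begin{itemize}
\item[(a)] The isotropic $5$-spaces form two families $S$ and $S^\vee$. Two
of them lie in the same family if and only if their intersection has odd
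dimension. The members of $S^\vee$ containing a given isotropic $3$-space
form a $\PP^1$.

\item[(b)] The spinor embeddings realize $S\subset\PP^{15}$ and
$S^\vee\subset(\PP^{15})^\vee$ as projectively dual smooth tenfolds of
degree $12$. The hyperplane $H_\Xi\subset\PP^{15}$ corresponding to
$\Xi\in S^\vee$ meets $S$ in the set $\{U\in S\mid U\cap\Xi\ne0\}$.

\item[(c)] The members of $S^\vee$ containing a given nonzero isotropic
vector form a quadric in a linear subspace $\PP^7$.

\item[(d)] Let $F\in S^\vee$, and let $E$ be an isotropic complement to $F$
with a basis $e_1,\dots,e_5$. Identify $F$ with $E^*$. Then
$S\setminus H_F$ consists of the graphs
$U_A=\{e+A(e,\cdot)\mid e\in E\}$ of the skew forms $A$ on $E$. In suitable
affine coordinates on $\PP^{15}\setminus H_F$, the point $U_A$ is given by
the ten entries $a_{ij}=A(e_i,e_j)$, $i<j$, and the five principal
$4\times4$ Pfaffians of the matrix $(a_{ij})$.
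\end{itemize}
\end{sit}

Let $\Lambda\simeq\PP^5\subset(\PP^{15})^\vee$ be the space of hyperplanes
containing $V$. The first assertion of the next lemma is a standard
consequence of duality, cf.\ \cite[Lemma 3.3]{Kuznetsov}.

\begin{lemma}\label{lem:twelve}
The set $\Lambda\cap S^\vee$ consists of $12$ points. Any three of the
corresponding subspaces of $\CC^{10}$ have zero intersection.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is not transversal to $S^\vee$ at a common point
$\Xi$. Then some hyperplane containing $\Lambda$ is tangent to $S^\vee$ at
$\Xi$. By biduality this hyperplane is a point of $S$ at which $H_\Xi$ is
tangent to $S$. This point lies on every hyperplane of $\Lambda$, hence on
$V$, contrary to the transversality of the section $V$. So there are
exactly $\deg S^\vee=12$ common points.

If three of them contained a common nonzero vector, then $\Lambda$ would
meet the quadric of \ref{sit:spinor}(c) in a finite set of at least three
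points. But a linear section of a quadric, if finite, has at most two
points.
\end{proof}

\begin{lemma}\label{lem:basis7}
The data in \textup{\ref{sit:spinor}(d)} can be chosen so that
$V\not\subset H_F$ and three hyperplanes from $\Lambda$ meet
$S\setminus H_F$ in the sets
\begin{equation}\label{eq:three}
\alpha_ka_{k4}+\beta_ka_{k5}+\gamma_ka_{45}=\delta_k,\qquad k=1,2,3,
\end{equation}
where the coefficients are constants and $(\alpha_k,\beta_k)\ne(0,0)$.
\end{lemma}

\begin{proof}
Take distinct $\Xi_1,\Xi_2,\Xi_3\in\Lambda\cap S^\vee$. By
\ref{sit:spinor}(a) there are nonzero vectors
\[
f_1\in\Xi_2\cap\Xi_3,\qquad f_2\in\Xi_1\cap\Xi_3,\qquad
f_3\in\Xi_1\cap\Xi_2.
\]
The space $\Xi_k$ contains two of them, but not $f_k$, by Lemma
\ref{lem:twelve}. Hence $f_1,f_2,f_3$ are linearly independent and span an
isotropic subspace. Infinitely many $F\in S^\vee$ contain it, so we can
choose one outside $\Lambda$; then $V\not\subset H_F$. Extend
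$f_1,f_2,f_3$ to a basis of $F$, and let $e_1,\dots,e_5$ be the dual basis
of an isotropic complement $E$.

Fix $k$. The dimension of $\Xi_k\cap F$ is odd, at least $2$ and less than
$5$, so it is $3$. Thus the projection $P\subset E$ of $\Xi_k$ along $F$ is
a plane. By isotropy $\Xi_k\cap F$ annihilates $P$, and by dimension it is
the whole annihilator of $P$ in $F=E^*$. This annihilator contains $f_j$
for $j\in\{1,2,3\}\setminus\{k\}$ and does not contain $f_k$. Therefore
$P\subset\langle e_k,e_4,e_5\rangle$ and $P\ne\langle e_4,e_5\rangle$. So
$\bigwedge^2P$ is spanned by a bivector
\[
\pi=\alpha_k\,e_k\wedge e_4+\beta_k\,e_k\wedge e_5+\gamma_k\,e_4\wedge e_5,
\qquad(\alpha_k,\beta_k)\ne(0,0).
\]

If $e+f\in\Xi_k$ with $e\in P$ and $f\in F$, then $e$ determines $f$ modulo
the annihilator of $P$. Hence
\[
\Xi_k=\{e+f\mid e\in P,\ f\in F,\ f|_P=B(e,\cdot)\}
\]
for a bilinear form $B$ on $P$, which is skew since $\Xi_k$ is isotropic.
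It follows that $U_A\cap\Xi_k\simeq\ker(A|_P-B)$. A skew form on a plane is
degenerate if and only if it is zero. By \ref{sit:spinor}(b), then,
$U_A\in H_{\Xi_k}$ if and only if $A(\pi)=B(\pi)$. This is
\eqref{eq:three} with $\delta_k=B(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:7}}]
In the chart of Lemma \ref{lem:basis7} put
\[
y=(a_{23},a_{31},a_{12}),\quad p=(a_{14},a_{24},a_{34}),\quad
q=(a_{15},a_{25},a_{35}),\quad x_4=a_{45}.
\]
Up to signs, the five Pfaffians are
\[
p\cdot y,\qquad q\cdot y,\qquad
\text{and the three components of }\ x_4y-p\times q,
\]
with the usual dot and cross products on $\CC^3$. They have degree at most
$1$ in $y$. For $k=1,2,3$, solve \eqref{eq:three} for one of $p_k,q_k$ and
denote the other by $x_k$. Then $p_k$ and $q_k$ are polynomials of degree
at most $1$ in $x_k$ and $x_4$ alone.

The three hyperplanes of Lemma \ref{lem:basis7} are linearly independent,
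because they cut out a set of codimension $3$ in $S\setminus H_F$. So $V$
is defined by them and three more hyperplanes. The latter give a
$3\times3$ system $M(x)y=b(x)$. We obtain a linear chart, in which $w$
consists of the three eliminated entries and the five Pfaffians.

The $k$th column of $M$, that is, the coefficient of $y_k$ in the system,
is
\[
c_k+x_4d_k+p_kr+q_ks
\]
with constant vectors $c_k,d_k,r,s\in\CC^3$. Here $r$ and $s$ are the
coefficients of $p\cdot y$ and $q\cdot y$, and so they are the same for all
$k$. Hence this column has the form
\[
m_k(x_4)+x_kn_k\qquad\text{with a constant vector }
n_k\in\langle r,s\rangle.
\]
Consequently $\Delta$ has degree at most $1$ in each of $x_1,x_2,x_3$. The
coefficient of $x_1x_2x_3$ is $\det(n_1,n_2,n_3)$, which vanishes since
$\dim\langle r,s\rangle\le2$. Thus $\Delta$ satisfies $(*_3)$, and Lemma
\ref{lem:nonzero} and Proposition \ref{prop:criterion} complete the proof.
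\end{proof}

\end{document}
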